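\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\def\me{\medskip\noindent}
\def\bi{\bigskip\noindent}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\Z{\mathcal{Z}}
\def\1{\mathbf{1}}
\def\d{\partial}

\title{An elementary proof of the Fleming--Viot approximation of conditioned Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Villemonais proved that the empirical distribution of a Fleming--Viot type system with $N$ particles approximates, at speed $1/\sqrt N$, the law of a killed Markov process conditioned on survival. We give a short proof of this theorem, under its original assumptions and without stochastic calculus. The proof follows one linear and one quadratic function of the particles from each rebirth to the next, using only independence and the semi-group property. It lowers the constant in the error bound from $2(1+\sqrt2)$ to $1$.
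\end{abstract}

\section{Introduction}

Let $\Z$ be a Markov process on $F\cup\{\d\}$, where $\d\notin F$ is a cemetery point: there is a \textit{killing time} $\tau_\d$ such that $\Z_t=\d$ exactly when $t\geq\tau_\d$. Independent simulations estimate the law of $\Z_T$ given $T<\tau_\d$ poorly when few of them survive. The following particle system, due to Burdzy, Ho{\l}yst, Ingerman and March~\cite{BHIM}, replaces each killed trajectory by a copy of a living one.

\begin{description}
\item[Definition.] Let $N\geq2$. The \textit{Fleming--Viot type system} $\X=(X^1,\ldots,X^N)$ driven by $\Z$ starts from a point of $F^N$ at time $\tau_0=0$ and is built by induction. Given its history up to $\tau_n<\infty$, the particles follow $N$ independent copies of $\Z$, started from the coordinates of $\X_{\tau_n}$, until the first time $\tau_{n+1}\leq\infty$ at which a copy is killed. Suppose that this time is finite.
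\begin{itemize}
\item[--] If another copy is killed or jumps at the same time, the construction stops. This is a \textit{failure}.
\item[--] Otherwise the $N-1$ survivors keep their positions, and the killed particle takes the position of one of them, drawn uniformly. This is a \textit{rebirth}, and the resulting configuration is $\X_{\tau_{n+1}}$.
\end{itemize}
\item[Hypothesis A($N$).] For every initial distribution, almost surely, the system with $N$ particles has no failure and has finitely many rebirths in each bounded time interval.
\end{description}

\me Convergence as $N\to\infty$ was first obtained for particular classes of processes, for instance by Burdzy, Ho{\l}yst and March~\cite{BHM} and Grigorescu and Kang~\cite{GK} for Brownian motion, and by Ferrari and Mari\'c~\cite{FM} for Markov chains. The main theorem of Villemonais~\cite[Theorem~1 of the arXiv version]{V} covers the general case and gives a speed of convergence. Its proof writes the error of a weighted empirical measure as a sum of stochastic integrals against martingales attached to the motions and to the rebirths of the particles. These integrals are then bounded through orthogonality relations.

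The later proofs of comparable generality that we know also rest on martingale decompositions. C\'erou, Delyon, Guyader and Rousset~\cite{CDGR} streamline the decomposition of~\cite{V} and obtain an $L^2$ estimate from its quadratic variation, on the way to a central limit theorem. They do so under assumptions which exclude simultaneous jumps of the martingales of different particles. Cox, Horton and Villemonais~\cite{CHV} extend the $L^2$ estimate to systems with branching, when the killing time has no atom.

\me In Section~\ref{section:approximation}, we prove the theorem of~\cite{V} without decomposing the error. The idea is to bound the square of a sum $S=a_1+\cdots+a_N$ of numbers in $[-1,1]$ by
\[
Q=N+\sum_{i\neq j}a_ia_j,
\]
that is, to replace each diagonal term of $S^2$ by $1$. Since $Q$ is affine in each variable, its mean does not change while the particles move independently. Since $S^2\leq Q$, a rebirth multiplies it on average by at most $(N+1)/(N-1)$, and the squared weight absorbs this factor. The variance is therefore bounded by the initial gap $Q-S^2\leq N$, with no error terms to sum. No stochastic integral, quadratic variation or optional stopping theorem is needed.

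\me Several ingredients are borrowed. The weight $(1-1/N)^{\text{number of rebirths}}$, the backward test functions, the unbiasedness of the weighted measure and the final normalization come from~\cite{V}, and have classical counterparts for Feynman--Kac particle models~\cite{DM}. Induction over resampling steps is used by Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre and Rousset~\cite{BGGLR} to prove that splitting algorithms are unbiased. Pairs of distinct particles are separated from the diagonal in the discrete time variance analysis of C\'erou, Del Moral and Guyader~\cite{CDG}. Sums over distinct particles also appear in the barrier functions with which Cardaliaguet, Cirant, Jackson and Souganidis~\cite{CCJS} study the Brownian case. What we add is the closed inequality for $Q$, together with a direct treatment of the first killing time. The criterion of~\cite{V} for diffusions to satisfy Hypothesis~A($N$) is a separate result, which we neither use nor reprove.

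\section{Approximation of the conditioned distribution}
\label{section:approximation}

We work in the setting of~\cite{V}. Let $\Z$ and $\Z^N$, $N\geq2$, be c\`adl\`ag strong Markov processes with killing on $F\cup\{\d\}$, and assume that $\Z^N$ satisfies Hypothesis~A($N$) for each $N$. Every function on $F$ is extended by $0$ at $\d$, and we write
\[
P_tf(x)=\E_x\big(f(\Z_t)\big),\qquad P^N_tf(x)=\E_x\big(f(\Z^N_t)\big).
\]
These functions vanish at $\d$. As usual, the processes are understood to be jointly measurable in $(t,\omega)$, and their semi-groups in $(t,x)$.

\me Let $\X^N$ be the system with $N$ particles driven by $\Z^N$, with a possibly random initial configuration, and let $\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{i,N}_t}$ be its empirical distribution. Fix $T\geq0$ and a possibly random probability measure $\mu_0$ on $F$. The survival probabilities at time $T$ are
\[
p=\mu_0(P_T\1_F),\qquad p_N=\mu_0^N(P^N_T\1_F).
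\]
Thus $\mu_0(P_Tf)/p=\E_{\mu_0}(f(\Z_T)\mid T<\tau_\d)$, and $\mu_0^N(P^N_Tf)/p_N$ is the same conditional expectation for $\Z^N$ started from $\mu_0^N$.

\begin{theorem}
\label{theorem:main}
For every $N\geq2$, we have $p_N>0$ almost surely and, for every bounded measurable $f:F\to\R_+$,
\begin{equation}
\label{eq:rate}
E\left(\Big|\mu^N_T(f)-\frac{\mu_0^N(P^N_Tf)}{p_N}\Big|^2\ \middle|\ \X^N_0\right)\leq\frac{\|f\|_\infty^2}{N\,p_N^2}.
\end{equation}
Suppose in addition that $p>0$ almost surely and that
\begin{equation}
\label{eq:assumption}
\mu_0^N(P^N_Tg)\xrightarrow[N\to\infty]{law}\mu_0(P_Tg)\quad\text{for every bounded continuous }g:F\to\R.
\end{equation}
Then, for every bounded continuous $f:F\to\R_+$,
\begin{equation}
\label{eq:convergence}
\mu^N_T(f)\xrightarrow[N\to\infty]{law}\E_{\mu_0}\big(f(\Z_T)\mid T<\tau_\d\big).
\end{equation}
\end{theorem}

\me\textit{Remark 1.} By the Cauchy--Schwarz inequality, \eqref{eq:rate} gives
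\[
E\,\Big|\mu^N_T(f)-\frac{\mu_0^N(P^N_Tf)}{p_N}\Big|
\leq\frac{\|f\|_\infty}{\sqrt N}\,E\Big(\frac1{p_N}\Big)
\leq\frac{\|f\|_\infty}{\sqrt N}\sqrt{E\Big(\frac1{p_N^2}\Big)}.
\]
The theorem of~\cite{V} consists of~\eqref{eq:convergence} and of the last bound multiplied by $2(1+\sqrt2)$.

\me\textit{Remark 2.} The proof uses the construction of the system and the identity $P^N_sP^N_t=P^N_{s+t}$. It makes no further use of the strong Markov property or of the regularity of the paths, and it is unchanged if survivors are allowed to jump at a rebirth time.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Fix $N\geq 2$. By conditioning on $\X^N_0$, we may assume that the initial configuration is deterministic until~\eqref{eq:rate} is proved. Let $A_t$ be the number of rebirths in $[0,t]$ and set
\[
q=\frac{N-1}{N},\qquad \nu^N_T=q^{A_T}\mu^N_T.
\]
We shall show that, for every bounded measurable $f:F\to\R$,
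\begin{equation}
\label{eq:moments}
E\big(\nu^N_T(f)\big)=\mu^N_0(P^N_Tf)\quad\text{and}\quad
\operatorname{Var}\big(\nu^N_T(f)\big)\leq\frac{\|f\|_\infty^2}{N}.
\end{equation}
For this we may assume that $|f|\leq1$. For $a\in[-1,1]^N$, define
\[
S(a)=\sum_{i}a_i,\qquad Q(a)=N+\sum_{i\neq j}a_ia_j,
\]
where the last sum is over ordered pairs. As $Q(a)-S(a)^2=\sum_i(1-a_i^2)$, we have
\begin{equation}
\label{eq:sandwich}
S^2\leq Q\leq S^2+N.
\end{equation}
Steps~1 and~2 give the effect on $S$ and $Q$ of the independent motion and of a rebirth. Step~3 deduces~\eqref{eq:moments} by induction, and Step~4 removes the weight $q^{A_T}$.

\bi\textit{Step 1: independent motion up to the first killing.}\\
Let $Y^1,\ldots,Y^N$ be independent copies of $\Z^N$, started from $y_1,\ldots,y_N\in F$ and run for all time without rebirth. Call their killing times $\zeta_1,\ldots,\zeta_N$. Given $u\geq0$, set
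\[
\sigma=u\wedge\min_i\zeta_i,\qquad a_i=P^N_uf(y_i),\qquad b_i=P^N_{u-\sigma}f(Y^i_\sigma).
\]
Fix $I\subset\{1,\ldots,N\}$ and let $s=u\wedge\min_{k\notin I}\zeta_k$, with $\min\emptyset=\infty$. Then
\[
\prod_{i\in I}b_i=\prod_{i\in I}P^N_{u-s}f(Y^i_s).
\]
Indeed, either $\sigma=s$, or $\sigma=\zeta_i<s$ for some $i\in I$, in which case both sides vanish. Now $s$ and the $Y^i$, $i\in I$, are mutually independent. Given $s$, the right-hand side therefore has mean $\prod_{i\in I}P^N_sP^N_{u-s}f(y_i)=\prod_{i\in I}a_i$. Applying this to the sets $I$ with one or two elements, we obtain
\begin{equation}
\label{eq:motion}
E\,S(b)=S(a),\qquad E\,Q(b)=Q(a).
\end{equation}

\bi\textit{Step 2: one rebirth.}\\
Fix $b\in[-1,1]^N$ and an index $k$ with $b_k=0$. Let $J$ be uniform among the other $N-1$ indices, and let $c$ be the vector $b$ with its $k$-th coordinate replaced by $b_J$. Then
\[
S(c)=S(b)+b_J,\qquad Q(c)=Q(b)+2b_JS(b),\qquad E\,b_J=\frac{S(b)}{N-1}.
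\]
Hence $E\,S(c)=\frac{N}{N-1}S(b)$ and, by~\eqref{eq:sandwich},
\[
E\,Q(c)=Q(b)+\frac{2S(b)^2}{N-1}\leq\frac{N+1}{N-1}\,Q(b).
\]
Since $Q\geq0$ and $q^2\,\frac{N+1}{N-1}=1-\frac1{N^2}$, it follows that
\begin{equation}
\label{eq:rebirth}
E\big(q\,S(c)\big)=S(b),\qquad E\big(q^2Q(c)\big)\leq Q(b).
\end{equation}

\bi\textit{Step 3: proof of~\eqref{eq:moments}.}\\
For $n\geq0$, with $\tau_n=\infty$ if there are fewer than $n$ rebirths, set
\[
t_n=\tau_n\wedge T,\qquad w_n=q^{A_{t_n}},\qquad
a^{(n)}=\big(P^N_{T-t_n}f(X^{i,N}_{t_n})\big)_{1\leq i\leq N}.
\]
Condition on the history of the system up to $t_n$. If $t_n=T$, then $(w_{n+1},a^{(n+1)})=(w_n,a^{(n)})$. Otherwise we are in the situation of Step~1, with $y_i=X^{i,N}_{t_n}$ and $u=T-t_n$, so that $a=a^{(n)}$ and $t_{n+1}=t_n+\sigma$. By construction,
\[
(w_{n+1},a^{(n+1)})=
\begin{cases}
(w_n,\,b)&\text{if }\tau_{n+1}>T,\\
(q\,w_n,\,c)&\text{if }\tau_{n+1}\leq T.
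\end{cases}
\]
In the second case, $c$ is obtained from $b$ as in Step~2: $k$ is the index of the killed particle, and $b_k=0$ because $Y^k_\sigma=\d$. We average over $J$ by~\eqref{eq:rebirth}, then over the $Y^i$ by~\eqref{eq:motion}, and finally over the history. This shows that $E(w_nS(a^{(n)}))$ is constant in $n$ and that $E(w_n^2Q(a^{(n)}))$ is non-increasing. Together with~\eqref{eq:sandwich}, this yields
\[
E\big(w_nS(a^{(n)})\big)=S(a^{(0)}),\qquad
E\big(w_n^2S(a^{(n)})^2\big)\leq Q(a^{(0)})\leq S(a^{(0)})^2+N.
\]
So $w_nS(a^{(n)})/N$ has mean $\mu^N_0(P^N_Tf)$ and variance at most $1/N$. This variable is bounded by $1$ in absolute value. It equals $\nu^N_T(f)$ as soon as $t_n=T$, which almost surely holds for large $n$ by Hypothesis~A($N$). Dominated convergence gives~\eqref{eq:moments}.

\bi\textit{Step 4: normalization and conclusion.}\\
By~\eqref{eq:moments} with $f=\1_F$, the positive variable $q^{A_T}$ has mean $p_N$ and variance at most $1/N$. In particular $p_N>0$, as observed in~\cite{CDGR}. Let now $f:F\to\R_+$ be bounded and measurable, and set $h=f-\frac12\|f\|_\infty\1_F$, so that $\|h\|_\infty\leq\frac12\|f\|_\infty$. We have
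\begin{align*}
p_N\,\mu^N_T(f)-\mu^N_0(P^N_Tf)
&=p_N\,\mu^N_T(h)-\mu^N_0(P^N_Th)\\
&=\big(p_N-q^{A_T}\big)\,\mu^N_T(h)+\big(\nu^N_T(h)-\mu^N_0(P^N_Th)\big).
\end{align*}
By~\eqref{eq:moments}, each of the last two terms has $L^2$ norm at most $\|h\|_\infty/\sqrt N$. Dividing by $p_N$ proves~\eqref{eq:rate}.

\me Finally, let the initial configurations be random and let $f$ also be continuous. Apply~\eqref{eq:assumption} to the functions $\alpha\1_F+\beta f$, $\alpha,\beta\in\R$. By the Cram\'er--Wold theorem, $\big(p_N,\mu^N_0(P^N_Tf)\big)$ converges in law to $\big(p,\mu_0(P_Tf)\big)$. By~\eqref{eq:rate}, $p_N\mu^N_T(f)-\mu^N_0(P^N_Tf)$ tends to $0$ in $L^2$, so $\big(p_N,p_N\mu^N_T(f)\big)$ has the same limit in law. Since $p>0$ almost surely, the continuous mapping theorem applies to the ratio of the two coordinates and gives~\eqref{eq:convergence}.
\end{proof}

\me\textit{Remark 3.} The variance bound in~\eqref{eq:moments} is proved in~\cite{V}, for $f\geq0$, with the constant $(1+\sqrt2)^2$. For signed $f$, the constant $1$ is optimal for every $N$. Equality holds for Brownian particles started from $0$ and never killed, with $T>0$ and $f$ the sign function.

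\end{document}
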